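# Local realistic models for pseudoscalar mesons with arbitrary states and any number of settings

Claude

*Autonomous unpublished manuscript*

**Abstract**

Genovese, Novero and Predazzi argued that meson pairs cannot close the detection loophole, because their tagging efficiency is below Eberhard's limit of 2/3. That limit holds for two settings per station, and other systems beat it with more settings. We construct local models that work for any number of settings. The first reproduces every two-qubit state under all measurements at efficiency up to 2/(2+π) ≈ 0.389. It excludes every Bell test based only on semileptonic tags of the antikaon or of B mesons, whatever the state and the regenerators. A second model gives a sharp result for unheralded pairs with space-like separated flavour tags at freely chosen times. In φ and Υ(4S) kinematics, the critical efficiency over all states and all Bell inequalities is then exactly 2/3, with one flavour tagged for kaons and both for B mesons.

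## I. INTRODUCTION

Einstein, Podolsky and Rosen asked whether quantum mechanics is complete, and Bell showed that its local realistic completions can be tested [1]. With two settings per station, every such theory obeys the Clauser–Horne inequality [2]

$$CHS=P(a,b)+P(a,b')+P(a',b)-P(a',b')-P(a)-P(b)\le 0. \tag{1}$$

Losses suppress coincidences more than single counts, so a violation requires a high efficiency η. Eberhard found that weakly entangled qubits give one for every η > 2/3 [3]. Loophole-free experiments now exist for spins and photons [4], but not for mesons.

Genovese, Novero and Predazzi [5] concluded that pseudoscalar mesons cannot provide such an experiment. They compared semileptonic branching ratios with the known thresholds, and showed that losses allow a particular local model to mimic the singlet's coincidence rates. It is also known that spontaneous decays observed without a choice of setting always admit a local model [6]. When measurement times are chosen, the kaon and $B^0$ singlets do not violate the CHSH inequality [7], but other kaon states do [8].

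The general claim of Ref. [5] does not follow from these results, because 2/3 is not a universal threshold.

- Four settings lower it to 0.618 in dimension four [9], and it tends to zero in large dimension [10].
- Additional settings can help qubits too. With one perfect detector, a third setting lowers the threshold of the other from 1/2 to about 0.43 [11].
- The general local model for $m$ settings per station requires η ≤ 2/(m+1) [12].
- The models of Larsson [13] and of Gisin and Gisin [14] allow any $m$, but apply to projective measurements on a maximally entangled state.

Mesons offer a continuum of settings, non-maximally entangled states and non-projective measurements. We treat all three, using the planar model of Ref. [13] and the exchange of roles between stations of Refs. [13,14] as building blocks.

## II. BELL INEQUALITIES AND SEMILEPTONIC TAGS OF KAONS

A neutral meson is a qubit. As in Ref. [5], we neglect CP violation. For each setting, a station is described by positive *tag operators* $E_a$ acting on the initial meson. They include propagation, regeneration and losses. All remaining events form one further outcome, "no tag", and no event is discarded.

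An experiment is *local* if a setting-independent hidden variable and local responses reproduce all its probabilities. It is enough to reproduce the tag coincidences and the single tag probabilities. By convexity we need only treat pure states.

**Theorem 1.** *Put $\gamma=1+\pi/2$. If $\sum_aE_a\le\gamma^{-1}\mathbb 1$ for every setting of both stations, the experiment is local for every two-qubit state.*

We build models from unnormalised pieces. A *scheme* for a function $G(\alpha,\beta)$ is a finite measure space with responses $0\le f_\alpha,g_\beta\le1$ such that $\int f_\alpha g_\beta=G(\alpha,\beta)$. Alice's *cost* is $\int f_\alpha$, Bob's is $\int g_\beta$, and the *mass* is the total measure. Schemes add by disjoint union. Either response can also be multiplied by a local factor in $[0,1]$.

Two identities are needed. Write $[c]_+=\max(c,0)$. For $0\le R\le1$,

$$\int_0^{2\pi}[\cos(\lambda-\chi)]_+\,\frac{1+R\,\mathrm{sgn}\cos(\lambda+\chi')}{2}\,d\lambda=1+R\cos(\chi+\chi'). \tag{2}$$

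The two factors separately integrate to 2 and π. The case $R=1$ underlies the model of Ref. [13].

Next, if $X/Y=e^{s+i\vartheta}$, then $|X+Y|^2=(|X|^2+|Y|^2)(1+\cos\vartheta/\cosh s)$. The probability density $\varrho(k)=1/[2\cosh(\pi k/2)]$ is even and has Fourier transform $1/\cosh s$. Hence

$$|X+Y|^2=(|X|^2+|Y|^2)\int \varrho(k)\,\big[1+\cos(\vartheta+ks)\big]\,dk. \tag{3}$$

Equation (3) converts the imbalance of two amplitudes into a random phase. For product amplitudes, that phase is a sum of two local terms.

**Lemma 1.** *Let $|a_j(\alpha)|^2\le m_j$ and $|b_j(\beta)|^2\le n_j$ for $j=0,1$. There is a scheme for $|a_0b_0+a_1b_1|^2$ with costs $\gamma\sum_jn_j|a_j|^2$ and $\gamma\sum_jm_j|b_j|^2$, and mass $2\pi\sum_jm_jn_j$.*

*Proof.* The hidden variables are $j$, $k$ and $\lambda\in[0,2\pi)$, with measure $m_jn_j\varrho(k)\,dk\,d\lambda$, together with a fair coin. Alice computes

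$$\chi=\arg(a_0/a_1)+k\ln|a_0/a_1|,$$

and Bob computes $\chi'$ in the same way from $b_0/b_1$. On heads their responses are

$$f=\frac{|a_j|^2}{m_j}[\cos(\lambda-\chi)]_+,\qquad g=\frac{|b_j|^2}{n_j}\,\Theta(\cos(\lambda+\chi')), \tag{4}$$

where Θ is the step function. On tails, $[\cdot]_+$ and Θ are exchanged. Equations (2) and (3) give the required coincidence function, and the costs carry the factor $(2+\pi)/2=\gamma$.

If $a_0a_1=0$, Alice averages her response over a uniform χ, and Bob does likewise if $b_0b_1=0$. The interference term then vanishes, as it should. ∎

*Proof of Theorem 1.* Write $\psi=c_0|00\rangle+c_1|11\rangle$ in Schmidt form. Split the tags into rank-one parts $\gamma^{-1}|e_a\rangle\langle e_a|$, so that $\sum_a|e_a\rangle\langle e_a|\le\mathbb 1$, and do the same for Bob with vectors $e'_b$. Apply Lemma 1 with

$$a_j=c_j\langle e_a|j\rangle,\quad m_j=c_j^2,\qquad b_j=\langle e'_b|j\rangle,\quad n_j=1.$$

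By Eq. (4), the responses belonging to one setting sum to at most $\sum_a|\langle e_a|j\rangle|^2\le1$. They can therefore be used as probabilities of mutually exclusive outcomes. For continuous outcomes they are probability densities.

The coincidence function is $|\langle e_a,e'_b|\psi\rangle|^2$. Alice's cost is $\gamma\|\langle e_a|\psi\rangle\|^2$, and Bob's is analogous. Multiplying the measure by $\gamma^{-2}$ gives exactly the quantum coincidence and single probabilities. The mass becomes $2\pi/\gamma^2<1$, and with the remaining probability neither station tags. ∎

Let us apply this to kaons. Suppose each station tags $\bar K^0\to\pi^+\ell^-\bar\nu$, with $\ell=e,\mu$, and records the decay time and momenta. A setting may be any arrangement of regenerators, absorbers and cuts.

Let $\rho(t)$ be the unnormalised state of the surviving kaon and let $\hat\Gamma=\mathrm{diag}(\Gamma_S,\Gamma_L)$. By the ΔS = ΔQ rule, the tag rate is at most $\Gamma_\ell\langle\bar K^0|\rho|\bar K^0\rangle$, where $\Gamma_\ell$ is the partial width. The Cauchy–Schwarz inequality gives

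$$|\bar K^0\rangle\langle\bar K^0|\le\langle\bar K^0|\hat\Gamma^{-1}|\bar K^0\rangle\,\hat\Gamma .$$

A kaon decays at most once, so $\int\mathrm{tr}(\hat\Gamma\rho)\,dt\le1$ in any medium. With the branching ratios of Ref. [15],

$$\sum_aE_a\le\frac{\Gamma_\ell}{2}\Big(\frac1{\Gamma_S}+\frac1{\Gamma_L}\Big)=BR(K_S\to\pi^+\ell^-\bar\nu)+BR(K_L\to\pi^+\ell^-\bar\nu)<0.34. \tag{5}$$

This is below $1/\gamma\approx0.389$. No experiment recording only these tags can therefore violate any Bell inequality. The conclusion includes states prepared by a selection made before the settings are chosen.

## III. TESTS OF LOCAL REALISM WITH KAONS AT HIGHER EFFICIENCY

A tag induced by inserting matter at a chosen time is not limited by a branching ratio. We now find the efficiency it would need. Space-like separation will confine the tag directions to narrow cones, so we first construct a better model for that case.

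Let each trial contain one pair with probability ν, and nothing otherwise. We assume ν ≤ 1/8. At a meson factory the pair is not heralded, and its probability per bunch crossing is many orders of magnitude smaller.

**Theorem 2.** *Let each setting have one tag. In fixed orthonormal bases, let Alice's tag be a multiple of the projector along $\langle1|+\alpha\langle0|$, and Bob's of that along $\langle1|+\beta\langle0|$. Suppose $|\alpha|\le d'$, $|\beta|\le d$ and $\sigma=d+d'\le0.207$. If ν ≤ 1/8 and all tag operators have norm at most $1/C$, where*

$$C=\tfrac32+3\sigma,$$

*the experiment is local for every state.*

Write the joint amplitude as

$$F=\psi_{11}+\alpha\psi_{01}+\beta\psi_{10}+\alpha\beta\psi_{00}=u(\alpha)+v(\alpha)\beta=u'(\beta)+v'(\beta)\alpha.$$

Put $U=|u|$, $V=|v|$, $W=dV$ and $p=U^2+V^2$. Primes denote the corresponding quantities for Bob, so that $W'=d'V'$. The unnormalised single probabilities satisfy $p,p'\le1+\sigma^2$. We seek a scheme for $|F|^2$ with costs at most $Cp$ and $Cp'$.

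**Lemma 2.** *Let $0\le h(\alpha)\le1$ vanish whenever $W>U$, and define*

$$H_0=\sup h(U-W)^2,\qquad H_1=2\sup h(U-W)W+2\sup hW^2 .$$

*There is a scheme for $h|F|^2$ of mass $H_0+2\pi H_1$. Alice's cost is $h(U+W)^2$ and Bob's is at most $H_0+\pi H_1$.*

*Proof.* Put $\beta=dRe^{i\chi'}$, $\chi=\arg(v/u)$ and $c=\cos(\chi+\chi')$. Then

$$|F|^2=(U-W)^2+2(U-W)W\,(1+Rc)+2W^2\,\frac{1+R^2}{2}\Big(1+\frac{2R}{1+R^2}c\Big).$$

Multiply by $h$. Realise the first term on a single point and the other two by Eq. (2), giving Alice the factor $[\cos]_+$. In each term, multiply the measure by the supremum of the α-dependent coefficient and let Alice apply the remaining fraction. Bob applies the factor $(1+R^2)/2$ in the last term.

Alice's cost is $h[(U-W)^2+4(U-W)W+4W^2]=h(U+W)^2$. Bob's cost and the mass follow from Eq. (2). ∎

We shall also use the following bound, valid for all α and β:

$$U-W\le|F|\le U'+W'. \tag{6}$$

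*Proof of Theorem 2.* Fix $r>1$ such that $\epsilon=rd$ and $\epsilon'=rd'$ are at most 0.3. Define

$$z=\frac{V}{rU},\qquad w=\min(1,z^2),\qquad Q=U^2(1+\epsilon)(1+\epsilon z^2).$$

If $U=0$, set $w=1$ and read $U^2z^2$ as $V^2/r^2$. By Cauchy–Schwarz, $(U+W)^2=U^2(1+\epsilon z)^2\le Q$. We split $|F|^2$ into three parts using

$$1=(1-w)\frac{1+w'}2+\frac{1+w}2(1-w')+ww'. \tag{7}$$

*First and second parts.* Apply Lemma 2 with $h=1-w$. For $z<1$ we have $W/(U-W)=\epsilon z/(1-\epsilon z)$, which is at most $\epsilon/(1-\epsilon)$. Moreover,

$$\frac{(1-z^2)z}{1-0.3z}\le0.47,$$

because $1.141z-z^3\le2(1.141/3)^{3/2}<0.47$.

Let $S=\sup_{z<1}(U-W)^2$, with $S=0$ if no setting has $z<1$. Then $H_0\le S$ and $H_1\le0.94\,S\epsilon/(1-\epsilon)$. By Eq. (6), Bob's cost is at most $\mu(U'+W')^2$, where

$$\mu=1+\frac{2.96\,\epsilon}{1-\epsilon}.$$

The mass is at most $(2\mu-1)(1+\sigma^2)$. Multiplying Bob's response by $(1+w')/2$ gives the first part of Eq. (7). Exchanging the stations gives the second.

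*Third part.* Multiply ψ by $\sqrt{(1+\epsilon)(1+\epsilon')}$. Then multiply Alice's $|0\rangle$ component by $\sqrt{\epsilon'}/r$ and Bob's by $\sqrt\epsilon/r$. On this new vector, $F$ is the amplitude of

$$\frac{\langle1|+(r\alpha/\sqrt{\epsilon'})\langle0|}{\sqrt{1+\epsilon'}}\quad\text{and}\quad\frac{\langle1|+(r\beta/\sqrt{\epsilon})\langle0|}{\sqrt{1+\epsilon}},$$

with $0/0$ read as zero. Both have norm at most one. Lemma 1, applied to the Schmidt form as in Theorem 1, gives costs $\gamma Q$ and $\gamma Q'$ and mass at most $2\pi(1+\epsilon)(1+\epsilon')$. Multiply the responses by $w$ and $w'$.

*Total cost.* Alice's three costs add up to at most

$$U^2(1+\epsilon)(1+\epsilon z^2)\Big[1+\frac{\mu'}2+w\Big(\gamma-1+\frac{\mu'}2\Big)\Big]. \tag{8}$$

Take $r=\sqrt2$, for which $\mu'\le1+6d'$. We must bound (8) by $Cp=CU^2(1+2z^2)$. For $z\le1$, expression (8) is convex in $z^2$. For $z\ge1$, its ratio to $1+2z^2$ decreases. It therefore suffices to check two points.

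At $z=0$ we need $(1+\sqrt2d)(\tfrac32+3d')\le C$. This holds because $\sqrt2(\tfrac32+3d')\le3$ for $d'\le0.207$.

At $z=1$ we use $(1+\sqrt2d)^2\le1+3.25d$ and $\gamma+1<3.58$. Then

$$(1+3.25d)(3.58+6d')-3C=-0.92+2.635d-3d'+19.5dd'<0,$$

since $2.635d<0.55$ and $19.5dd'<0.21$. Bob's cost is bounded in the same way.

*Normalisation.* Add a point of mass $C(1+\sigma^2)$ at which only Alice can tag, and choose her response there to raise her cost to exactly $Cp$. Do the same for Bob. The total mass is at most

$$(1+\sigma^2)(2+12\sigma+2C)+2\pi(1+\sigma/\sqrt2)^2\le12+29\sigma\le8C^2 .$$

Multiply the measure by $\nu/C^2$ and assign the remaining probability to no tags. The coincidence probabilities are now $\nu|F|^2/C^2$, and the singles are $\nu p/C$ and $\nu p'/C$. These are the quantum predictions for tags of norm $(1+|\alpha|^2)/C$ and $(1+|\beta|^2)/C$. Local rejection of tags gives any smaller norms. ∎

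We now return to mesons. Measure proper time in units of $1/\Gamma$, where Γ is the mean width. Put $x=\Delta m/\Gamma$, $y=|\Delta\Gamma|/2\Gamma$ and $\omega=\sqrt{x^2+y^2}$.

After free flight for a time $t$, a flavour tag of efficiency η is a rank-one operator of norm $\eta N(t)$, where $N(t)=e^{-t}\cosh yt$. In the CP basis its direction is $(1,\zeta)$ with $\zeta=\pm e^{-(y+ix)t}$, up to complex conjugation. In the angle metric $\arccos|\langle e|e'\rangle|$, this direction moves with speed

$$\frac{|\dot\zeta|}{1+|\zeta|^2}=\frac{\omega}{2\cosh yt}. \tag{9}$$

Let the mesons fly apart with centre-of-mass speed $v_0$, and put $\kappa=(1+v_0)/(1-v_0)$. Denote the earliest and latest available times by $t_A^\mp$ and $t_B^\mp$. We call the test *space-like* if every time available to Alice is space-like separated from every time available to Bob. This implies

$$t_A^+\le\kappa t_B^-,\qquad t_B^+\le\kappa t_A^- . \tag{10}$$

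**Theorem 3.** *Consider space-like tests on kaon pairs with the kinematics of φ decay and $0<\nu\le1/8$. Each station tags $\bar K^0$ with efficiency η, after free flight for a chosen time. If η ≤ 2/3, every such test is local, for every initial state and any number of times. If η > 2/3, some such test violates Eq. (1).*

*Proof.* Put $t_0=\min(t_A^-,t_B^-)$ and $T=t_0/\cosh yt_0$. The function $N$ decreases, and $e^t\ge\cosh yt+t$. Hence every available time satisfies

$$N(t)\le\frac1{1+T}. \tag{11}$$

By Eq. (10), the two time intervals have total length at most $(\kappa-1)(t_A^-+t_B^-)\le(\kappa^2-1)t_0$. Let $L$ be the total length of the two arcs traced by the tag directions, and centre each cone at the midpoint of its arc. Then

$$L\le\tfrac12\Lambda T,\qquad \Lambda=\omega(\kappa^2-1),\qquad \sigma\le\tan(L/2). \tag{12}$$

For kaons from φ decay, $v_0\le0.217$, $\omega\le1.38$ and $y\ge0.996$ [15]. Thus $\kappa\le1.555$ and $\Lambda\le1.96$.

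Equation (10) also bounds the total length of the intervals in $\ln t$ by $2\ln\kappa$. Since $s/\cosh s\le0.663$ for all $s$, Eq. (9) gives

$$L\le0.663\,(\omega/y)\ln\kappa\le0.406.$$

It follows that $\sigma\le\tan0.203<0.207$, and that $\sigma\le1.02\,L/2\le T/2$. Therefore $C\le\tfrac32(1+T)$. By Eq. (11), $\eta N\le1/C$ whenever η ≤ 2/3, and Theorem 2 applies.

For the converse we adapt the known construction of Refs. [3,9,16]. Both stations use the times $t_0$ and $t_1=\sqrt\kappa\,t_0$. Choose bases in which the two tag directions are $|1\rangle$ and $\cos\theta|1\rangle+\sin\theta|0\rangle$, and take

$$\psi\propto\cos^2\theta\,|00\rangle-\sin^2\theta\,|11\rangle.$$

With $\eta_i=\eta N(t_i)$, direct substitution in Eq. (1) gives

$$CHS=\frac{\nu\,\eta_0\sin^4\theta}{\sin^4\theta+\cos^4\theta}\,\big(\eta_0+2\eta_1\cos^2\theta-2\big).$$

For small $t_0>0$ the angle θ is nonzero, and the last factor tends to $3\eta-2$ as $t_0\to0$. ∎

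No choice of state or of additional times thus lowers Eberhard's limit in this class of kaon experiments.

## IV. TESTS OF LOCAL REALISM WITH $B^0$ PAIRS

For $B^0$ mesons we take equal widths, as in Ref. [5]. Semileptonic decays to electrons and muons of both charges have total branching ratio about 0.21 [15]. Theorem 1 therefore excludes every test based only on these tags.

For tags at chosen times, the two flavours correspond to orthogonal projectors multiplied by $\eta e^{-t}$. This allows us to treat both flavours and "no tag" as three distinct outcomes.

**Theorem 4.** *In Theorem 2, let each station also tag the orthogonal direction as a separate outcome. If σ ≤ 0.03, the conclusion holds with $C=\tfrac32+16\sigma$.*

*Consequently, space-like tests with Υ(4S) kinematics, $0<\nu\le1/8$ and both flavours tagged have critical efficiency exactly 2/3, over all states and all Bell inequalities.*

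*Proof.* Alice's outcomes 1 and 0 correspond to $\langle1|+\alpha\langle0|$ and $\langle0|-\bar\alpha\langle1|$, and similarly for Bob. Relabel the outcomes so that $\psi_{00}$ is the largest amplitude. Then $|\psi_{00}|\ge1/2$, and outcome 0 of either station has unnormalised single probability at least $(1-\sigma)^2/4\ge0.235$.

Each of the four outcome pairs has an amplitude of the form $F$. We use disjoint hidden-variable spaces for them, so the two tags of a station never occur together. For a fixed outcome of Alice, changing Bob's outcome exchanges $U$ and $V$.

For the pair (1,1), use the scheme leading to Eq. (8) with $r=3$, so that $\mu'\le1+10d'$. Alice's cost is at most

$$(\tfrac32+5\sigma)U^2+\tfrac12V^2=U^2(\tfrac32+5\sigma+\tfrac92z^2). \tag{13}$$

Indeed, at $z=0$ we have $(1+3d)(\tfrac32+5d')\le\tfrac32+5\sigma$. At $z=1$, expression (8) is below $4.7U^2$. Convexity covers the interval between, and for $z>1$ its slope in $z^2$ is below $0.4U^2$. Bob's cost obeys the analogous bound, and the mass is below 9.5.

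For the other pairs we use a scheme *led* by one station, say Alice. Settings with $W\le U$ are treated by Lemma 2 with $h=1$. The remaining settings are treated by Lemma 1, applied to $F=u\cdot1+v\cdot\beta$ with

$$(m_0,m_1)=(1+\sigma^2)(d^2,1),\qquad(n_0,n_1)=(1,d^2).$$

Alice's cost is $(U+W)^2$ in the first case and at most $2\gamma W^2$ in the second. In both cases it is at most $U^2+1.03\sigma p$.

We also have $H_1\le(d+2d^2)(1+\sigma^2)$. By Eq. (6), Bob's cost is at most

$$(U'+W')^2+\pi H_1+2\gamma d^2(1+\sigma^2)\le U'^2+1.03\sigma p'+3.5\sigma .$$

If his outcome is 0, this is at most $U'^2+16\sigma p'$. The mass of this scheme is below 1.22.

Let Alice lead the pairs (1,0) and (0,0), and let Bob lead (0,1). The station that does not lead then always has outcome 0. Add the two costs belonging to each outcome of either station:

- For outcome 1, Eq. (13) gives at most $(\tfrac32+7\sigma)p$.
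- For outcome 0, the sum is at most $(1+32\sigma)p$.

Both are at most $Cp$, because $16\sigma<1/2$. Raise the costs to $Cp$ as before. One extra point per station suffices, since the two values of $p$ sum to at most $1+\sigma^2$. The total mass is below $13.2+2.01C\le8C^2$, so the same normalisation applies.

For $B^0$ pairs from the Υ(4S), the nominal masses give $v_0\le0.062$, and $x\le0.78$ [15]. Hence $\Lambda\le0.22$. Let η ≤ 2/3.

If $t_0\ge0.54$, the tag operators sum to at most $\tfrac23e^{-0.54}<1/\gamma$, and Theorem 1 applies. Otherwise Eq. (12) gives $\sigma\le0.0551\,t_0<0.03$. Then $C\le\tfrac32(1+t_0)$, and Eq. (11) puts the tag norms below $1/C$.

The violation for η > 2/3 is the one constructed in Theorem 3. ∎

## V. CONCLUSIONS

Every two-qubit experiment with efficiency at most $2/(2+\pi)$ has an exact local model. For semileptonic tags of $\bar K^0$, or of both $B^0$ flavours, this proves the conclusion of Ref. [5] for all states, all regenerators and all Bell inequalities. For space-like tests with freely chosen tagging times and unheralded pairs, the critical efficiency is exactly 2/3 in φ and Υ(4S) kinematics.

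The sharp value depends on the hypotheses of Theorems 3 and 4. For unrestricted two-qubit experiments we have shown only that the optimal threshold lies between $2/(2+\pi)$ and 2/3.

Two kinds of kaon test also remain outside these results. Tests that record both lepton charges can exceed the efficiency bound of Theorem 1. So can tests that add an efficient $K_S$–$K_L$ measurement, for which much lower strangeness efficiencies are known to suffice in principle [17].
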